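\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand\ul{\underline}
\newcommand\ti{\tilde}
\newcommand\g{\gamma}
\newcommand\ep{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\cM{{\mathcal M}}
\newcommand\bM{{\overline{\mathcal M}}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\bB{{\overline B}}
\newcommand\ev{{\rm ev}}
\newcommand\pr{{\rm pr}}
\newcommand\Id{{\rm Id}}
\newcommand\im{{\rm im}\,}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Corners and associative gluing on Morse trajectory spaces]
{Corner structures and associative gluing on Morse trajectory spaces,
by the inverse function theorem}
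\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wehrheim's theorems that the compactified spaces of infinite, half infinite, and finite Morse trajectories are manifolds with corners, and that for Euclidean Morse-Smale pairs they carry compatible global charts whose corner parameters are transition times. The corner structure is built directly for every Morse-Smale pair, without conjugating the flow to a normal form. The global charts then come from the inverse function theorem along compact sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Morse function on a closed $n$-manifold $X$ with Riemannian metric $g$, and let $\Psi_s$ be the flow of $-\nabla f$. Each critical point $p$ has an unstable and a stable manifold
$$
W^-_p=\{z \mid \lim_{s\to-\infty}\Psi_s(z)=p\},\qquad
W^+_p=\{z \mid \lim_{s\to+\infty}\Psi_s(z)=p\}.
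$$
We always assume that $(f,g)$ is {\em Morse-Smale}, meaning that $W^-_p\pitchfork W^+_q$ for all $p,q$. Flow lines that stay longer and longer near a critical point converge to a broken flow line. Adding these limits compactifies the spaces of flow lines, and the result is a manifold with corners. This statement appears in \cite{ab}. The proofs in \cite{latour,bh,qin1,bfk,bonciocat} treat flows with the following normal form.

\begin{dfn}\label{ems}
A Morse-Smale pair is {\em Euclidean} if each critical point $p$ is the origin of coordinates $(x,y)$ in which $g$ is the standard metric and $f=f(p)+\frac12|x|^2-\frac12|y|^2$. In these coordinates $\Psi_s(x,y)=(e^{-s}x,e^sy)$.
\end{dfn}

Wehrheim \cite{w} proved the corner theorem for flow lines with any combination of finite and infinite ends. For Euclidean pairs she deduced it from a much stronger result: there are global charts around entire strata, whose corner parameters are transition times and whose inverses are associative gluing maps. General pairs are reduced to Euclidean ones by a topological conjugacy. That reduction was proposed in \cite{franks} and is proved in detail in \cite{qin2}. It rests on structural stability, and it need not preserve the smooth structure of the spaces of unbroken flow lines. Once compatible corner structures are known, associative gluing also follows from abstract collar theorems, see \cite{qin3} and \cite[\S3.2]{ps}. These do not identify the gluing parameters or the domains of the charts.

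We prove both the corner theorem and the global chart theorem. The printed statement of the latter needs two small corrections at finite ends, which are explained in Remark~\ref{rmk:compare}. Beyond calculus and elementary differential topology, the only input is the local stable manifold theorem. Three things make the proof short.

First, the corner structure is constructed before any global chart, and on a single space, that of trajectories with two finite ends. The other spaces are coordinate subspaces of it. The metric enters through one local lemma, which is a formula for Euclidean pairs and a contraction argument in general. So no conjugacy is needed, and the evaluation and gluing maps are smooth for every Morse-Smale pair.

Second, our global charts take values in products of {\em compactified} trajectory spaces. They then only have to be studied near a compact set on which they are explicit, and the inverse function theorem inverts them. This replaces the analysis of fibers over noncompact strata in \cite[\S5]{w}.

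Third, one smooth transition time serves for all positions of the end points. The different end conditions of \cite{w} appear only in the last step, as rescalings.

Several ingredients are borrowed. The boundary value problem near a critical point and its exponential estimates go back to Shilnikov \cite{shilnikov}, see also \cite{deng}. Describing nearly broken trajectories by matching local pieces is the method of \cite{bh,km,w}. The use of $1/T$ to turn exponential decay into smoothness is familiar from pseudoholomorphic curves \cite{fooo}. From \cite{w} we take the shape of the global charts: they consist of transition times and of retractions, which associativity prescribes inductively near the boundary. We state the relations between these retractions in the manner of Mather's control data \cite{mather}.

Section~\ref{results} states the results. Section~\ref{local} describes the trajectories near a critical point, Section~\ref{corners} proves the corner theorem, and Section~\ref{global} constructs the gluing maps and global charts.

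\section{Trajectory spaces and the main results}\label{results}

\subsection{The compactified spaces}

An {\em end} is a critical point or the symbol $X$. For ends $a,b$ the manifold $\cM(a,b)$ of unbroken flow lines is one of
$$
\cM(p,q)=(W^-_p\cap W^+_q)/\R,\quad \cM(X,q)\simeq W^+_q,\quad \cM(p,X)\simeq W^-_p,\quad \cM(X,X)\simeq[0,\infty)\times X,
$$
with the convention $\cM(p,p)=\emptyset$. The last three consist of flow lines defined on $[0,\infty)$, on $(-\infty,0]$, and on intervals $[0,L]$. They are parametrized by the value at $0$ and by $L$, and constant flow lines are allowed.

We write $a>b$ if one of $a,b$ is $X$ or if $f(a)>f(b)$. A {\em sequence} is a tuple $\ul q=(a,q_1,\dots,q_k,b)$ with $k\ge0$ critical points $q_i$ and $a>q_1>\dots>q_k>b$. With $q_0=a$ and $q_{k+1}=b$ put
$$
\cM(\ul q)=\prod_{i=0}^k\cM(q_i,q_{i+1}),\qquad \bM(a,b)=\bigsqcup_{\ul q=(a,\dots,b)}\cM(\ul q).
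$$
An element $\g\in\cM(\ul q)$ is a {\em trajectory} with {\em breaks} at $q_1,\dots,q_k$. Its image $\im\g$ is the closure of the union of its flow lines. Its initial and final points are $\ev_-(\g)$ and $\ev_+(\g)$. Let $\ell(\g)=\frac L{1+L}$ for a flow line on $[0,L]$, and $\ell(\g)=1$ for all other trajectories. Set
$$
d(\g,\g')=d_{\rm Hausdorff}(\im\g,\im\g')+|\ell(\g)-\ell(\g')| .
$$
A manifold with corners has smoothly compatible charts in spaces $[0,\infty)^j\times\R^m$. We call the first $j$ coordinates {\em boundary coordinates}. The $k$-stratum is the set where exactly $k$ of them vanish. The following contains \cite[Theorem~2.3, Remark~2.4]{w}.

\begin{thm}\label{thm:corner}
For every Morse-Smale pair and all ends $a,b$, the space $(\bM(a,b),d)$ is a compact separable metric space and has the structure of a smooth manifold with corners. The $k$-stratum consists of the trajectories with $k$ breaks, except that the trajectories of length $0$ in $\bM(X,X)$ belong to the $1$-stratum.

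This structure induces the usual one on each $\cM(\ul q)$. The maps $\ev_\pm$ are smooth, and so is the evaluation at a regular level set on the trajectories that cross it.
\end{thm}

\subsection{Global charts}\label{sec:statement}

Let $(f,g)$ be Euclidean. In the coordinates of Definition~\ref{ems} we take a sufficiently small $\Delta>0$ as the unit of length, which does not change the formula for the flow. Around each critical point $q$ we then have the sets
\begin{equation}\label{boxes}
\begin{gathered}
B_r(q)=\{|x|,|y|<r\}\quad(r\le4),\qquad U(q)=B_1(q),\qquad \ti U(q)=B_2(q),\\
\ti U_t(q)=\{|x|,|y|<1+t,\ |x||y|<t\}\quad(0<t\le1).
\end{gathered}
\end{equation}
We write $\pr_+(x,y)=x\in W^+_q$ and $\pr_-(x,y)=y\in W^-_q$.

For a sequence $\ul q$ with $k\ge1$ we choose an {\em end condition} at each end equal to $X$:
$$
\begin{array}{lll}
&\text{\em inner}&\text{\em outer}\\
a=X:\quad&\ev_-(\g)\in\ti U(q_1),\quad&\ev_-(\g)\notin\Psi_{[0,\infty)}\bigl(\overline{U(q_1)}\bigr),\\[2pt]
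b=X:&\ev_+(\g)\in\ti U(q_k),&\ev_+(\g)\notin\Psi_{(-\infty,0]}\bigl(\overline{U(q_k)}\bigr).
\end{array}
$$
Let $\cV_t(\ul q)\subset\bM(a,b)$ be the set of trajectories that satisfy the chosen end conditions, meet every $\ti U_t(q_i)$, and have no breaks outside $\{q_1,\dots,q_k\}$.

The {\em transition time} $T_i$ of such a trajectory is the flow time from $\{|x|=1\}$ to $\{|y|=1\}$ near $q_i$, which is the time spent in $U(q_i)$, with two exceptions. For an inner initial condition $T_1$ is counted from the initial point, and for an inner final condition $T_k$ is counted up to the final point. In these cases the flow line may have to be prolonged to reach the hypersurface, and the time is then negative. A break at $q_i$ corresponds to $T_i=\infty$.

\begin{thm}\label{thm:global}
For every Euclidean pair there is $t\in(0,1]$ with the following property. For each sequence $\ul q$ with end conditions there is a homeomorphism
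$$
\phi(\ul q):\g\longmapsto(\g_0,E_1,\g_1,\dots,E_k,\g_k)
$$
from $\cV_t(\ul q)$ onto the set of tuples in which $(\g_0,\dots,\g_k)\in\cM(\ul q)$ satisfies the end conditions and $0\le E_i<t$. At inner ends the bound $E_i<t$ is replaced as follows, where $x=\ev_-(\g_0)$ and $y=\ev_+(\g_k)$.
\begin{itemize}
\item[(a)] For an inner initial condition: $E_1<1+t$ and $E_1|x|<t$.
\item[(b)] For an inner final condition: $E_k<1+t$ and $E_k|y|<t$.
\item[(c)] If $k=1$ and both conditions are inner, then instead of {\rm(a)} and {\rm(b)}: $E_1\le1$, $E_1|x||y|<t$, and $E_1|x|,E_1|y|<1+t$.
\item[(d)] If $k=1$, one condition is inner and one is outer, then in addition: $E_1\le|y|$ if $y\in\ti U(q_1)$ in case {\rm(a)}, and $E_1\le|x|$ if $x\in\ti U(q_1)$ in case {\rm(b)}.
\end{itemize}
These charts have the following properties.
\begin{enumerate}
\item $\phi(\ul q)$ is a diffeomorphism, and $\g$ is unbroken if and only if all $E_i>0$.
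\item On $\cM(\ul q)$ it is $(\g_0,\dots,\g_k)\mapsto(\g_0,0,\g_1,\dots,0,\g_k)$. For $k=0$ it is the identity.
\item Let $\ul Q$ arise from $\ul q$ by inserting a sequence $\ul q'=(q_i,q'_1,\dots,q'_m,q_{i+1})$, where $0\le i\le k$ and $m\ge1$. Give $\ul q'$ the end conditions of $\ul Q$ at the ends they share, and suppose that $\ul q$ and $\ul Q$ have the same condition at any other end. Then on $\cV_t(\ul q)\cap\cV_t(\ul Q)$ the component $\g_i$ of $\phi(\ul q)$ lies in $\cV_t(\ul q')$, and
$$
\phi(\ul Q)=(\Id\times\phi(\ul q')\times\Id)\circ\phi(\ul q).
$$
\item $E_i=e^{-T_i}$. For an inner initial condition $x=\pr_+(\ev_-(\g))$, and the transition map to the outer condition multiplies $E_1$ by $|x|$ and changes nothing else. The same holds at the final end, with $y=\pr_-(\ev_+(\g))$ and $E_k\mapsto E_k|y|$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:compare}
This is \cite[Theorems~2.6 and~2.7]{w} with two corrections at finite ends. The arXiv version of \cite{w} writes the outer condition as $\ev_\pm(\g)\notin\overline{U(q)}$, and it omits (d). Taken literally, that statement fails. The trajectory of length $0$ at a point $(0,y)$ with $1<|y|<1+t$ would lie in $\cV_t(X,q,X)$, for the outer final condition and either initial condition. It is a boundary point of $\cM(X,X)$, whereas the stated targets have no boundary where $E_1>0$. Our outer condition says that the trajectory starts before $U(q_1)$, or ends after $U(q_k)$, as in the local models of \cite[\S4.2]{w}. Condition (d) says that its length is nonnegative.
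\end{rmk}

\subsection{Associative gluing}\label{sec:asso}

We fix a decreasing diffeomorphism $\rho:\R\to(0,\infty)$ and put $\rho(\infty)=0$. For Euclidean pairs we take $\rho(T)=e^{-T}$. For other pairs we require $\rho(T)=1/T$ for $T\ge1$, and define the sets \eqref{boxes} in the coordinates of Section~\ref{local}. The next theorem contains \cite[Corollary~2.9]{w}.

\begin{thm}\label{thm:asso}
For every Morse-Smale pair there are $t>0$ and, for all sequences $\ul q$, diffeomorphisms onto open subsets
$$
G(\ul q):\bM(a,q_1)\times[0,t)\times\bM(q_1,q_2)\times\dots\times[0,t)\times\bM(q_k,b)\longrightarrow\bM(a,b)
$$
with the following properties.
\begin{enumerate}
\item Unbroken trajectories and positive parameters give unbroken trajectories.
\item Where all parameters vanish, $G(\ul q)$ is concatenation.
\item If $\ul Q$ arises from $\ul q$ by inserting $\ul q'$, then $G(\ul Q)=G(\ul q)\circ(\Id\times G(\ul q')\times\Id)$.
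\item If the glued trajectory has no end in $U(q_i)$ and spends time $T$ there, then the $i$-th parameter is $\rho(T)$.
\end{enumerate}
\end{thm}

From now on $Z=\bM(X,X)$.

\section{Trajectories near a critical point}\label{local}

The local stable and unstable manifolds of a critical point $p$ are smooth submanifolds, tangent to the positive and negative eigenspaces of the Hessian \cite[Ch.~5]{shub}. Choose coordinates $z=(x,y)$, centered and orthonormal at $p$, in which they are $\{y=0\}$ and $\{x=0\}$. We use the norm $|z|=\max(|x|,|y|)$. Then $-\nabla f$ has the form
$$
Y=(Y^+,Y^-)=\bigl(-H_+x+N^+(z),\;H_-y+N^-(z)\bigr),\qquad N^+(0,y)=0,\quad N^-(x,0)=0,
$$
where $H_\pm\ge2\mu>0$ are symmetric and $N=(N^+,N^-)$ vanishes to second order at $0$. Taking $\Delta$ as the unit of length replaces $N(z)$ by $N(\Delta z)/\Delta$, which tends to zero in $C^1$ on $\{|z|\le5\}$ as $\Delta\to0$. We multiply it by a fixed cutoff function. For small $\Delta$ this gives a vector field $Y$ of the above form on all of $\R^n$, equal to $-\nabla f$ on the closed box $\bB_4(p)$, with $N$ compactly supported and $\mu$-Lipschitz. For a Euclidean pair we use the coordinates of Definition~\ref{ems}, so that $Y=(-x,y)$.

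Since $|N^+|\le\mu|x|$ and $|N^-|\le\mu|y|$, along every flow line of $Y$
\begin{equation}\label{mono}
e^{\mu s}|x(s)|\ \text{ is nonincreasing},\qquad e^{-\mu s}|y(s)|\ \text{ is nondecreasing}.
\end{equation}
For small $\Delta$ the boxes $\bB_4(p)$ are disjoint, and {\em no trajectory returns to a box $\bB_r(p)$ after leaving it}. Indeed, fix one admissible unit $\Delta_0$ and let $\Delta\ll\Delta_0$. By \eqref{mono}, a returning trajectory must in between cross the shell $\bB_4(p)\setminus B_3(p)$ of the unit $\Delta_0$. This lowers $f$ by a fixed amount, which exceeds the oscillation of $f$ on the small box. In particular $W^\pm_p$ meet $\bB_4(p)$ exactly in the coordinate planes, so they are embedded.

\begin{lem}\label{lem:bvp}
For $T\in[0,\infty)$ and $(x,y)\in\R^n$ there is exactly one flow line of $Y$ on $[0,T]$ that starts at a point $(x,v)$ and ends at a point $(u,y)$. Put $u=v=0$ for $T=\infty$. Then $u$ and $v$ are smooth functions of $(\rho(T),x,y)\in[0,\rho(0)]\times\R^n$.
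\end{lem}

\begin{proof}
For a Euclidean pair $u=\rho(T)x$ and $v=\rho(T)y$. In general, the flow lines in question are the solutions $z\in C^0([0,T],\R^n)$ of
$$
z-\Gamma(N\circ z)=\bigl(e^{-sH_+}x,\;e^{(s-T)H_-}y\bigr),
$$
where
$$
(\Gamma h)(s)=\Bigl(\int_0^se^{(r-s)H_+}h^+(r)\,dr,\;-\int_s^Te^{(s-r)H_-}h^-(r)\,dr\Bigr).
$$
Since $\|\Gamma\|\le\frac1{2\mu}$, the smooth map $z\mapsto\Gamma(N\circ z)$ is a $\frac12$-contraction. Its derivatives of each order are bounded independently of $T$. Hence $z\mapsto z-\Gamma(N\circ z)$ is a diffeomorphism, and the derivatives of its inverse of each positive order are bounded independently of $T$. This gives existence and uniqueness, and bounds the $(x,y)$-derivatives of $u$ and $v$ uniformly in $T$. It also shows that the smooth map $(T,x,v)\mapsto(T,x,y)$ defined by the flow is bijective with invertible differential. So $u$ and $v$ are jointly smooth for $T<\infty$.

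Now restrict $(x,y)$ to a ball. By \eqref{mono}, $u$ and $v$ are $O(e^{-\mu T})$. The interpolation inequality $\|h\|_{C^j}^2\le C_j\|h\|_{C^0}\|h\|_{C^{2j}}$ shows that all their $(x,y)$-derivatives are $O(e^{-\mu T/2})$. Shortening a flow line at its start does not change $u$, and shortening it at its end does not change $v$. Infinitesimally this says
$$
\partial_Tu=\partial_xu\cdot Y^+(x,v),\qquad \partial_Tv=-\partial_yv\cdot Y^-(u,y).
$$
By induction on the number of $T$-derivatives, all derivatives of $u$ and $v$ are $O(e^{-\mu T/2})$. For $\sigma=1/T$ we have $\partial_\sigma=-T^2\partial_T$. So all derivatives in $(\sigma,x,y)$ tend to zero uniformly as $\sigma\to0$, and the extension by zero is smooth.
\end{proof}

For $|x|,|y|\le r\le4$ this flow line stays in $\bB_r(p)$ by \eqref{mono}, so it defines a trajectory $\lambda_p(T,x,y)\in Z$. Let $\lambda_p(\infty,x,y)$ be the broken trajectory from $(x,0)$ through $p$ to $(0,y)$. If a trajectory meets $\bB_r(p)$, then its part in this box is $\lambda_p(T,x,y)$ for unique $(T,x,y)$. We call it the {\em piece} of the trajectory in $\bB_r(p)$.

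The map $\lambda_p$ is continuous for $d$, including at $T=\infty$. Indeed, \eqref{mono} gives $|z(s)|\le4e^{-\mu\min(s,T-s)}$. So the image lies in any given neighbourhood of $p$, apart from two end segments of bounded duration, and these depend continuously on $(x,v)$ and $(u,y)$.

\section{Topology and corner structure}\label{corners}

This section proves Theorem~\ref{thm:corner}, first for $Z$ and then for the other spaces.

\subsection{Compactness}\label{sec:compact}

The function $f$ is injective on $\im\g$. So the image determines the end points and the nonconstant flow lines of $\g\in Z$, and hence $\g$ itself unless the image is one point. In that case $\g$ is determined by this point and $\ell(\g)$. Thus $d$ is a metric. The operation $*$ of joining trajectories at a common end point takes unions of images and adds lengths, so it is continuous.

Consider a sequence $\g^\nu$ in $Z$. The total time spent outside the boxes $B_1(p)$ is bounded, because $|\nabla f|$ is bounded below there. After passing to a subsequence, the boxes $\bB_1(p)$ are visited in a fixed order and the time spent in each converges in $[0,\infty]$. Let $q_1,\dots,q_k$ be the critical points for which the limit is infinite. Then
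\begin{equation}\label{decomp}
\g^\nu=\delta^\nu_0*\lambda_{q_1}(T^\nu_1,x^\nu_1,y^\nu_1)*\delta^\nu_1*\dots*\lambda_{q_k}(T^\nu_k,x^\nu_k,y^\nu_k)*\delta^\nu_k,\qquad T^\nu_i\to\infty,
\end{equation}
where the $\lambda_{q_i}$ are the pieces in $\bB_1(q_i)$ and the $\delta^\nu_i$ are flow lines of bounded length. Along a further subsequence the $x^\nu_i,y^\nu_i$ converge, and the $\delta^\nu_i$ converge in $[0,\infty)\times X$. Then $\g^\nu$ converges to the join of the limits, which breaks exactly at $q_1,\dots,q_k$. So $Z$ is compact, and therefore separable.

\subsection{Charts}\label{sec:charts}

If $\g^\nu$ converges to an unbroken trajectory, then $k=0$ in \eqref{decomp}. Hence $\cM(X,X)\simeq[0,\infty)\times X$ is open in $Z$ and has its usual topology. This is our first chart.

Now let $\g\in Z$ break at $q_1,\dots,q_k$, with $k\ge1$. Fix $L\ge0$ such that $\Psi_L(\ev_-\g)\in B_1(q_1)$ and $\Psi_{-L}(\ev_+\g)\in B_1(q_k)$. Consider tuples $w$ of parameters
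$$
\sigma_i=\rho(T_i)\in[0,\rho(0)),\quad x_i,\quad y_i\qquad(1\le i\le k),\qquad\qquad L_j>0\qquad(1\le j<k),
$$
where $|x_1|,|y_k|<1$ and all other $x_i,y_i$ are unit vectors. Write $\lambda_i=\lambda_{q_i}(T_i,x_i,y_i)$, and let $\Sigma$ be the set of solutions of
\begin{equation}\label{match}
\Psi_{L_j}(\ev_+\lambda_j)=\ev_-\lambda_{j+1}\qquad(1\le j<k).
\end{equation}
For $w\in\Sigma$, connect the $\lambda_i$ by flow lines of lengths $L_j$ and attach a flow line of length $L$ at each end. This defines a continuous map $\Theta:\Sigma\to Z$. It is injective, since the parameters can be read off from the trajectory, and $\g=\Theta(w_0)$ for a point $w_0$ with $\sigma=0$.

The equations \eqref{match} are smooth by Lemma~\ref{lem:bvp}. At $\sigma=0$ they decouple into
$$
\Psi_{L_j}(0,y_j)=(x_{j+1},0).
$$
The linearization in the variables $(y_j,L_j,x_{j+1})$ has image $TW^-_{q_j}+TW^+_{q_{j+1}}=TX$, and the solution set is $\cM(q_j,q_{j+1})$. By the implicit function theorem, $\Sigma$ is a manifold with corners near $w_0$. It has coordinates $(\sigma,x_1,y_k,\zeta)$, where the $\sigma_i$ are the boundary coordinates and $\zeta$ restricts at $\sigma=0$ to coordinates on $\prod_j\cM(q_j,q_{j+1})$.

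The map $\Theta$ is a homeomorphism from a compact neighbourhood of $w_0$ onto its image. This image is a neighbourhood of $\g$. Indeed, any sequence $\g^\nu\to\g$ has a subsequence of the form \eqref{decomp} with convergent data. Move the first cut to time $L$ after the start, and the last cut to time $L$ before the end. For large $\nu$ this gives $\g^\nu=\Theta(w^\nu)$ with $w^\nu\to w_0$.

So $\Theta$ restricts to a chart centered at $\g$. The trajectory $\Theta(w)$ breaks exactly at those $q_i$ with $\sigma_i=0$. On $\{\sigma=0\}$ we recover the usual smooth structure of $\cM(X,q_1,\dots,q_k,X)$.

\subsection{Transition maps}

A {\em slice} is a hypersurface transverse to $\nabla f$ that no trajectory meets twice. Examples are the regular level sets, and the hypersurfaces $\{|x|=r\}$ and $\{|y|=r\}$ in $B_4(p)$. A {\em mark} on a trajectory is one of its two ends, or a crossing with a slice at a point other than the ends.

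\begin{lem}\label{lem:marks}
Let $\g$ be any point in one of the above charts. Each mark on $\g$ persists on nearby trajectories, and its position in $X$ is smooth in the chart. The flow time between two marks is smooth near $\g$ if $\g$ has no break between them. It is $T_i$ plus a smooth function if the only break between them is at $q_i$.
\end{lem}

\begin{proof}
Call the ends of the trajectory and of the $\lambda_i$ {\em junctions}. Their positions are smooth by Lemma~\ref{lem:bvp}. The time between two junctions is a sum of terms $L,L_j,T_i$, and $T_i$ is smooth where it is finite. Every flow line of $\g$ contains a junction. By the implicit function theorem, a crossing with a slice is therefore obtained from a junction by flowing for a finite time that depends smoothly on the trajectory.
\end{proof}

Both choices of $\rho$ satisfy
\begin{equation}\label{profile}
\rho(T+h)=\rho(T)\,\kappa(\rho(T),h)\qquad\text{with }\kappa:[0,\infty)\times\R\to(0,\infty)\text{ smooth}.
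\end{equation}
Indeed, near $\sigma=0$ the factor $\kappa(\sigma,h)$ is $e^{-h}$ or $(1+h\sigma)^{-1}$.

Every parameter of a chart is of one of three kinds. It is a smooth function of the position of a mark, or a finite time between two marks, or $\rho(T-c)$, where $c$ is constant and $T$ is the time between two marks that enclose at most one break. By Lemma~\ref{lem:marks} and \eqref{profile}, it is smooth in every other chart. So the charts form a smooth atlas, with the asserted strata. The evaluation maps are smooth by Lemma~\ref{lem:marks}. This proves Theorem~\ref{thm:corner} for $Z$.

\subsection{Infinite ends}

Let $a>b$. If $a$ is a critical point, we add to each trajectory in $\bM(a,b)$ the constant flow line $[0,\infty)\to\{a\}$ as a first component, and we do likewise at $b$. This changes neither the image nor $\ell$. It embeds $\bM(a,b)$ isometrically in $Z$, as the closed subset on which each critical end imposes $\ell=1$ and $\ev_-=a$, respectively $\ev_+=b$. In a chart centered at one of its points, these conditions read $(\sigma_1,x_1)=0$, respectively $(\sigma_k,y_k)=0$. So $\bM(a,b)$ is a coordinate subspace, and Theorem~\ref{thm:corner} follows. \qed

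\medskip

From now on we regard $\bM(a,b)$ as a subset of $Z$. The auxiliary breaks at $a$ and $b$ are not counted as breaks in $\bM(a,b)$.

\section{Construction of the global charts}\label{global}

Until Section~\ref{sec:euclid} the Morse-Smale pair is arbitrary.

\subsection{Compact cores and transition times}

For ends $a_1,\dots,a_m$ let $O_t(a_1,\dots,a_m)\subset Z$ be the open set of trajectories that meet $\ti U_t(a_j)$ for each critical $a_j$. Let $K(a_1,\dots,a_m)\subset Z$ be the compact set of those that meet the cross
$$
\{|x|,|y|\le1,\ |x||y|=0\}
$$
at each critical $a_j$. Since $Z$ is compact, the sets $O_t$ form a neighbourhood basis of $K$. Thus ``near $K$'' means ``on $O_t$ for small $t$''. We will make finitely many statements of this kind, so one $t$ serves for all of them. Note that $\bM(a,b)\subset K(a,b)$.

Let $\g\in K(q)$ have the piece $\lambda_q(T,x,y)$ in $\bB_3(q)$. If $T<\infty$, then either $x=0$ and $\g$ starts on the cross, or $y=0$ and $\g$ ends on the cross. Replacing $T$ by $\infty$ therefore {\em prolongs} $\g$ to a trajectory that breaks at $q$. In particular, a trajectory in $K(p,q)$ with $p\ne q$ can be prolonged to break at both points. So $f(p)\neq f(q)$, and the box of the higher point is visited first. The same order then holds near $K(p,q)$.

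Let $a>b$. For $\g\in K(a,b)$, prolong $\g$ at each critical end $a,b$ and let
$$
\g_{ab}\in\bM(a,b)
$$
be the part between $a$ and $b$. For $\g$ near $K(a,b)$, the {\em $ab$-segment} is the part of $\g$ from its last point in $\bB_3(a)$ to its first point in $\bB_3(b)$. In both definitions nothing is cut off at an end equal to $X$. If $a>q>b$ and $\g\in K(a,b)$ is near $K(q)$, then $\g$ and $\g_{ab}$ have the same $ab$-segment, and this segment contains the piece in $\bB_3(q)$.

Next we define a transition time that does not depend on end conditions. In the coordinates at $q$, choose a smooth function $\theta^+$ that vanishes for $|x|\le\frac12$ and, for $|x|\ge1$, is the time in which the flow of $Y$ reaches $\{|x|=1\}$. Similarly, let $\theta^-$ vanish for $|y|\le\frac12$ and, for $|y|\ge1$, be the time since the flow passed $\{|y|=1\}$. If $\g$ meets $B_2(q)$ and has the piece $\lambda=\lambda_q(T,x,y)$ in $\bB_3(q)$, put
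\begin{equation}\label{tau}
\tau_q(\g)=\rho\bigl(T-\theta^+(\ev_-\lambda)-\theta^-(\ev_+\lambda)\bigr).
\end{equation}
If $\g$ meets $U(q)$ and has no end there, the argument of $\rho$ is the time spent in $U(q)$.

The value \eqref{tau} is unchanged if we use the piece in $\bB_r(q)$ for some $2<r<3$. Choose $r$ such that a given $\g$ has no end on $\partial B_r(q)$. Then the ends of the piece are marks, so $\tau_q$ is smooth by Lemma~\ref{lem:marks} and \eqref{profile}. Near a trajectory that breaks at $q=q_i$, it is a positive smooth multiple of $\sigma_i$. So {\em the functions $\tau_q$ at the breaks of a trajectory can be used as its boundary coordinates}.

\subsection{Compatible retractions}

All global charts will be assembled from the following maps.

\begin{prp}\label{prp:pi}
For all $a>b$ there are smooth maps $\pi_{ab}$ from a neighbourhood of $K(a,b)$ in $Z$ to $\bM(a,b)$ with the following properties.
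\begin{itemize}
\item[(R1)] $\pi_{ab}(\g)$ depends only on the $ab$-segment of $\g$, and equals $\g_{ab}$ if $\g\in K(a,b)$.
\item[(R2)] For $a>q>b$, the {\em cutting map} $c^{ab}_q=(\pi_{aq},\tau_q,\pi_{qb})$ satisfies $c^{ab}_q\circ\pi_{ab}=c^{ab}_q$ near $K(a,q,b)$.
\item[(R3)] $\pi_{Xq}=\pr_+\circ\ev_-$ near $K(q)\cap\ev_-^{-1}(\bB_3(q))$, and $\pi_{qX}=\pr_-\circ\ev_+$ near $K(q)\cap\ev_+^{-1}(\bB_3(q))$.
\end{itemize}
\end{prp}

The proof is by induction on the number of critical points $q$ with $a>q>b$. Fix $(a,b)$, and assume that the maps have been constructed for all pairs with a smaller number. Then the cutting maps $c^{ab}_q$ are defined.

\begin{lem}\label{lem:cut}
Near $K(q)$, the restriction of $c^{ab}_q$ to $\bM(a,b)$ is injective and has invertible differential. Away from trajectories of length $0$ it is a diffeomorphism onto an open subset of $\bM(a,q)\times[0,\infty)\times\bM(q,b)$.
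\end{lem}

\begin{proof}
Write $c=c^{ab}_q$. Let $\g\in K(q)\cap\bM(a,b)$ have the piece $\lambda_q(T,x,y)$ in $\bB_3(q)$. By (R1),
$$
c(\g)=\bigl(\g_{aq},\;\rho(T-\theta^+(x,0)-\theta^-(0,y)),\;\g_{qb}\bigr).
$$
The outer entries determine the prolongation of $\g$, and then the middle entry determines $T$. So $c$ is injective on the compact set $K(q)\cap\bM(a,b)$. A locally injective continuous map that is injective on a compact set is injective near it. It therefore suffices to prove the lemma locally at each such $\g$.

By (R2) for the pairs $(a,q)$ and $(q,b)$, the map $c$ preserves $\tau_p$ for every break $p$ of $\g$. These functions are the boundary coordinates at $c(\g)$, and also at $\g$ unless $\g$ has length $0$. Let $S=\cM(\ul p)$ be the set of trajectories with the same breaks as $\g$. By the inverse function theorem, we only need to show that $c|_S$, as a map to the stratum of $c(\g)$, has invertible differential at $\g$.

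If $\g$ breaks at $q$, then $c|_S$ is the canonical splitting at $q$, by (R1). Otherwise we may assume by symmetry that $a=X$ and that $\g$ starts at a point $(0,v)$ with $|v|\le1$. By (R3) the first component of $c$ is $\pr_+\circ\ev_-$. It is a submersion on $S$ at $\g$, because $\ev_-|_S$ is a submersion to $X$ or to a stable manifold, and both are transverse to $W^-_q$. Its zero set $S_0$ consists of the nearby trajectories in $S$ that start on $\{x=0\}$.

Prolonging backwards to $q$ is a submersion $\beta$ from $S_0$ to the stratum of $\g_{qb}$. Its fibers arise by shifting the starting time, which changes the argument of $\rho$ in \eqref{tau} at unit speed. So $(\tau_q,\beta)$ has invertible differential on $S_0$. By (R1), $\beta=\pi_{qb}$ on the open subset $\{|v|<1\}$ of $S_0$. The closure of this subset contains $\g$, so the two maps have the same differential at $\g$. Hence the differential of $c|_S$ is invertible.
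\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:pi}]
For $a=b=X$ take the identity. In all other cases $\bM(a,b)$ contains no trajectory of length $0$, and we proceed in three steps.

\smallskip\noindent{\em Step 1: Definition near $K(a,q,b)$.}
The map $c^{ab}_q$ depends only on the $ab$-segment. Hence $c^{ab}_q(\g)=c^{ab}_q(\g_{ab})$ for all $\g\in K(a,b)$ near $K(q)$. By Lemma~\ref{lem:cut},
$$
\pi^q=\bigl(c^{ab}_q|_{\bM(a,b)}\bigr)^{-1}\circ c^{ab}_q
$$
is defined and smooth near $K(a,q,b)$. There it satisfies (R1), and (R2) for this $q$.

\smallskip\noindent{\em Step 2: Agreement on overlaps.}
Let $a>p>q>b$. By (R2) for $(a,q)$ and $(p,b)$, near $K(a,p,q,b)$ we have
$$
(c^{aq}_p\times\Id)\circ c^{ab}_q=(\pi_{ap},\tau_p,\pi_{pq},\tau_q,\pi_{qb})=(\Id\times c^{pb}_q)\circ c^{ab}_p .
$$
Call this map $c$. The left side gives $c\circ\pi^q=c$, and the right side gives $c\circ\pi^p=c$. By two applications of Lemma~\ref{lem:cut}, $c$ is injective on $\bM(a,b)$ near $K(p,q)$. So $\pi^p=\pi^q$ near $K(a,p,q,b)$.

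For small $t$ the maps $\pi^q$ thus define a map $\hat\pi$ on $D=\bigcup_qO_t(a,q,b)$, which is a neighbourhood of the compact set $A=\bigcup_qK(a,q,b)$. If $a=X$, we add to $A$ the compact set in (R3), we add to $D$ the trajectories in $O_t(b)$ that start in $B_4(b)$, and we put $\hat\pi=\pr_+\circ\ev_-$ on them. These trajectories lie in no $O_t(q)$ with $q>b$, so there is no conflict. We do likewise if $b=X$. Then $\hat\pi$ satisfies (R1)--(R3) on $D$.

\smallskip\noindent{\em Step 3: Extension.}
Let $e(\g)\in X$ be the initial point of the $ab$-segment if $b\ne X$, and its final point if $b=X$. This is a mark, so $e$ is smooth near $K(a,b)$. It embeds $\cM(a,b)$ in $X$. Embed $X$ in a Euclidean space. A tubular neighbourhood of $e(\cM(a,b))$ in that space gives a smooth map $\Pi$ from an open set to $\cM(a,b)$ with $\Pi\circ e=\Id$ on $\cM(a,b)$.

If $\g\in K(a,b)\setminus A$, then $\g_{ab}$ is unbroken and $e(\g_{ab})=e(\g)$. Any $\g'\in K(a,b)$ with $e(\g')=e(\g)$ has the same $ab$-segment as $\g$, so it is not in $A$ either. Hence $e(A)$ and $e(K(a,b)\setminus D)$ are disjoint compact sets. Choose a smooth $\chi:X\to[0,1]$ that equals $1$ on an open set $V\supset e(A)$ and vanishes near $e(K(a,b)\setminus D)$. For $\g$ near $K(a,b)$, write $\chi=\chi(e(\g))$ and put
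$$
\pi_{ab}(\g)=\begin{cases}
\hat\pi(\g)&\text{if }e(\g)\in V,\\
\Pi\bigl(\chi\,e(\hat\pi(\g))+(1-\chi)\,e(\g)\bigr)&\text{otherwise}.
\end{cases}
$$
On the compact set $K(a,b)\setminus e^{-1}(V)$ the argument of $\Pi$ equals $e(\g_{ab})$, with $\g_{ab}$ unbroken. So near this set the second formula is defined and smooth, and it agrees with the first where $\chi=1$. Thus $\pi_{ab}$ is smooth and equals $\g_{ab}$ on $K(a,b)$. Everything in the formula depends only on the $ab$-segment, which gives (R1). Properties (R2) and (R3) hold because $\pi_{ab}=\hat\pi$ near $A$.
\end{proof}

\subsection{Gluing maps}

For a sequence $\ul q$ we define, near $K(\ul q)$,
$$
\Phi(\ul q)=(\pi_{aq_1},\tau_{q_1},\pi_{q_1q_2},\dots,\tau_{q_k},\pi_{q_kb}).
$$
It takes values in $P(\ul q)=\bM(a,q_1)\times[0,\infty)\times\dots\times[0,\infty)\times\bM(q_k,b)$. For $k\ge1$ we have, near $K(\ul q)$,
$$
\Phi(\ul q)=\bigl(\Id\times\Phi(q_1,\dots,q_k,b)\bigr)\circ c^{ab}_{q_1},\qquad \Phi(\ul q)\circ\pi_{ab}=\Phi(\ul q).
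$$
Indeed, the second identity holds for $k=0$ by (R1). The second identity for $k-1$ gives the first for $k$, and this gives the second for $k$ by (R2).

By the first identity, $\Phi(\ul q)$ is a composition of cutting maps. So {\em the conclusions of Lemma~\ref{lem:cut} hold for $\Phi(\ul q)|_{\bM(a,b)}$ near $K(\ul q)$}, with target $P(\ul q)$. If $\ul Q$ arises from $\ul q$ by inserting $\ul q'$, then the second identity for $\ul q'$ gives
\begin{equation}\label{insert}
\Phi(\ul Q)=(\Id\times\Phi(\ul q')\times\Id)\circ\Phi(\ul q)\qquad\text{near }K(\ul Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asso}]
By (R1), $\Phi(\ul q)$ maps the trajectories in $\bM(a,b)$ that break at all $q_i$ onto the compact set $\{\tau=0\}\subset P(\ul q)$, and its inverse there is concatenation. It is a diffeomorphism between neighbourhoods of these two sets. For small $t$ let $G(\ul q)$ be the inverse on the set where all parameters are less than $t$. Then (ii) is clear, and (iv) follows from \eqref{tau}. Property (i) holds because a diffeomorphism preserves strata. Property (iii) is the inverse of \eqref{insert}. It holds near $\{\tau=0\}\subset P(\ul Q)$, and hence for small $t$.
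\end{proof}

\subsection{Domains and end conditions}\label{sec:euclid}

It remains to compute the image of $\Phi(\ul q)$ for a Euclidean pair.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For $k=0$ we take the identity, so let $k\ge1$. Choose $\theta^+=\ln m(|x|)$ and $\theta^-=\ln m(|y|)$, where $m>0$ is smooth, $m(r)=1$ for $r\le\frac12$, and $m(r)=r$ for $r\ge1$. Put $\cW_t(\ul q)=O_t(\ul q)\cap\bM(a,b)$.

\smallskip\noindent{\em Step 1: The image of $\cW_t(\ul q)$.}
Let $\g\in\bM(a,b)$ be near $K(\ul q)$, and write $\Phi(\ul q)(\g)=(\g_0,\tau_1,\dots,\tau_k,\g_k)$. If $\lambda_{q_i}(T,x,y)$ is the piece of $\g$ in $\bB_3(q_i)$, put $\ep_i=e^{-T}$, $r^+_i=|x|$, and $r^-_i=|y|$. The piece runs from $(x,\ep_iy)$ to $(\ep_ix,y)$, and the product of the two norms is constant along it. Hence
\begin{equation}\label{taueuclid}
\tau_i=\ep_i\,m(r^+_i)\,m(r^-_i),
\end{equation}
and $\g\in\cW_t(\ul q)$ if and only if for all $i$
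\begin{equation}\label{ineq}
\ep_i\le1,\qquad \ep_ir^+_ir^-_i<t,\qquad \ep_ir^+_i<1+t,\qquad \ep_ir^-_i<1+t .
\end{equation}

If $\g$ starts in $\bB_3(q_i)$, then $\g_{i-1}$ starts at $(x,0)$ by (R3). If not, then $r^+_i=3$ and $\g_{i-1}$ also starts outside $\bB_3(q_i)$. This holds by (R3) near the compact set named there, and by (R1) and continuity near the rest of $K(\ul q)$. So $r^+_i$ is the norm of the first point of $\g_{i-1}$ in $\bB_3(q_i)$. Likewise $r^-_i$ is the norm of the last point of $\g_i$ in that box. Using \eqref{taueuclid}, we may therefore regard $r^\pm_i$ and $\ep_i$ as continuous functions on $P(\ul q)$. Let $P_t(\ul q)$ be the subset defined by \eqref{ineq}.

In the compact set $C=\{\ep_1,\dots,\ep_k\le1\}$, the sets $P_t(\ul q)$ form a neighbourhood basis of their intersection $P_0$. Every point of $P_0$ comes from $K(\ul q)\cap\bM(a,b)$. To see this, concatenate the $\g_i$ and replace each piece $\lambda_{q_i}(\infty,x,y)$ by $\lambda_{q_i}(-\ln\ep_i,x,y)$. If $\ep_i>0$, then $x=0$ or $y=0$ and $\ep_ir_i^\pm\le1$, so this only shortens the trajectory at a finite end, to a point of the cross.

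Fix $t_0$ so small that all the above holds on $\cW_{t_0}(\ul q)$ for every sequence. Then $\Phi(\ul q)$ maps $\cW_{t_0}(\ul q)$ diffeomorphically onto an open subset of $C$. We have shown this except at trajectories of length $0$. These occur only for $\ul q=(X,q_1,X)$, and near them $\Phi(\ul q)$ is the identity in the coordinates $(x,\ep_1,y)$, by (R3). The image contains $P_0$, hence it contains $P_t(\ul q)$ for small $t$. By \eqref{ineq} we get a diffeomorphism
$$
\Phi(\ul q):\cW_t(\ul q)\longrightarrow P_t(\ul q).
$$
Since it preserves strata, $\g$ has no break outside $\{q_1,\dots,q_k\}$ if and only if all $\g_i$ are unbroken.

\smallskip\noindent{\em Step 2: End conditions.}
For $\g\in\cW_t(\ul q)$, and also for $\g_0$, the inner initial condition means $r^+_1<2$ and the outer one means $r^+_1>1$. The final conditions are expressed in the same way by $r^-_k$. Away from finite ends $r_i^\pm=3$. The formula for the flow gives
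\begin{equation}\label{E}
E_i:=e^{-T_i}=\ep_i\,r^+_i\,r^-_i ,
\end{equation}
where $r^+_1$ is omitted for an inner initial condition and $r^-_k$ is omitted for an inner final condition. By \eqref{taueuclid}, $E_i$ is therefore $\tau_i$, divided by $m(r^+_1)$ or $m(r^-_k)$ at inner ends. These divisors are smooth positive functions of $\g_0$ and $\g_k$. We define $\phi(\ul q)$ as the restriction of $\Phi(\ul q)$ to $\cV_t(\ul q)$, followed by this rescaling. It is a diffeomorphism onto its image.

To find the image, rewrite \eqref{ineq} in terms of $E_i$. If no factor is omitted in \eqref{E}, then $r^\pm_i>1$ and \eqref{ineq} reduces to $E_i<t$. If both are omitted, it is (c). If only $r^+_1$ is omitted, then $r^-_1>1$ and it reduces to
$$
E_1r^+_1<t,\qquad E_1<1+t,\qquad E_1\le r^-_1 .
$$
The first two inequalities are (a). The third is automatic unless $r^-_1<2$, and then it is (d). The case where only $r^-_k$ is omitted is symmetric. This proves the description of the image and (i). Property (ii) is (R1), and (iv) follows from (R3) and \eqref{E}.

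\smallskip\noindent{\em Step 3: Compatibility.}
Let $\g\in\cV_t(\ul q)\cap\cV_t(\ul Q)$. The map $\pi_{q_iq_{i+1}}$ sends $K(\ul Q)$ into $K(\ul q')$, so $\g_i\in\cW_{t_0}(\ul q')$ if $t$ is small. By \eqref{insert}, the entries of $\Phi(\ul q')(\g_i)$ are entries of $\Phi(\ul Q)(\g)$. They thus satisfy \eqref{ineq} and the end conditions of $\ul q'$. As $\g_i$ is unbroken, it lies in $\cV_t(\ul q')$.

Finally, the rescalings on the two sides of \eqref{insert} agree. At an end without insertion, $\phi(\ul Q)$ and $\phi(\ul q)$ use the same divisor. At a finite end with insertion, $\phi(\ul Q)$ and $\phi(\ul q')$ use the same divisor and $\phi(\ul q)$ uses none, because its condition there must be outer for $\g$ to visit the inserted boxes. So \eqref{insert} gives (iii).
\end{proof}

\end{document}
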